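# Exponential dynamical localization for random word models, from Furstenberg's theorem and the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rangamani's theorem that random word models exhibit exponential dynamical localization in expectation away from finitely many energies. Apart from the spectral theorem, the only result quoted is Furstenberg's theorem at a fixed energy. We bound the eigenfunction correlator by a product of two Christoffel functions. We then apply the rule $(fg)'=f'g+fg'$ twice, once in the energy and once in the initial condition.

## 1. Introduction

### The model and the theorem

Fix $m\in\mathbb N$ and $M>0$. A *word* $w$ is a sequence of numbers in $[-M,M]$ of length $1\le |w|\le m$. Let $\nu$ be a Borel probability measure on words, with mean length $L\le m$. We assume only:

**(NC)** There are $w,w'\in\operatorname{supp}\nu$ whose concatenations $ww'$ and $w'w$ differ.

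The probability space consists of pairs $(\omega,i)$, where $\omega=(\omega_j)_{j\in\mathbb Z}$ is a sequence of words and $1\le i\le|\omega_0|$. Expectation is given by
$$
\mathbb E F=\frac1L\int\sum_{i=1}^{|\omega_0|}F(\omega,i)\,d\nu^{\mathbb Z}(\omega). \tag{1}
$$
The potential $V$ is the concatenation $\cdots\omega_{-1}\omega_0\omega_1\cdots$, with the $i$th letter of $\omega_0$ at the origin. On $\ell^2(\mathbb Z)$ let
$$
(H\psi)(x)=\psi(x+1)+\psi(x-1)+V(x)\psi(x).
$$

The transfer matrices of a letter $v$ and of a word $w=(v_1,\dots,v_r)$ are
$$
T_v(E)=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix},\qquad T_w(E)=T_{v_r}(E)\cdots T_{v_1}(E).
$$
Let $\mathcal G_E\subset SL(2,\mathbb R)$ be the closed group generated by the $T_w(E)$ with $w\in\operatorname{supp}\nu$. Put
$$
D=\{E\in\mathbb R:\ \mathcal G_E\text{ is compact or preserves a nonempty finite set of lines in }\mathbb R^2\}.
$$

Write $P_I$ for the spectral projection of $H$ onto $I$. The eigenfunction correlator [1] is
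$$
Q_I(p,q)=\sup\{|\langle\delta_p,\varphi(H)\delta_q\rangle|:\ \varphi\text{ Borel},\ |\varphi|\le 1_I\}.
$$
It is the total variation on $I$ of the spectral measure of the pair $\delta_p,\delta_q$. In particular it is at most $1$, and it is monotone and subadditive in $I$.

**Theorem.** *The set $D$ has at most $6m-4$ points. For every compact $I\subset\mathbb R\setminus D$ there are $C,\alpha>0$ such that for all $p,q\in\mathbb Z$,*
$$
\mathbb E\sup_{t\in\mathbb R}|\langle\delta_p,P_Ie^{-itH}\delta_q\rangle|\ \le\ \mathbb E\,Q_I(p,q)\ \le\ Ce^{-\alpha|p-q|}.
$$

The first inequality holds by definition. The theorem contains the main theorem of Rangamani [15, Theorem 2], under the same hypotheses and with no additional excluded energies. In general some energies must be excluded [12].

### Previous proofs

For the Anderson model ($m=1$) with singular distributions, localization is due to Carmona, Klein and Martinelli [5]. For word models, Damanik, Sims and Stolz [7] proved that $D$ is finite, using scattering theory and inverse spectral theory. They also proved spectral localization, and dynamical localization away from a finite set. Both papers use multiscale analysis.

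Single-scale proofs for the Anderson model were found by Bucaj et al. [3], Jitomirskaya and Zhu [13], and Gorodetski and Kleptsyn [10]. Ge and Zhao [9] obtained exponential decay in expectation.

Rangamani [15] extended [13, 9] to words. His proof uses Tsay's large deviation theorem for matrix entries [16], large deviations for word lengths, polynomial interpolation, and Green's function estimates on intervals of random length. It first establishes spectral localization and then applies a criterion of Jitomirskaya and Krüger [11] involving centres of localization.

The simplest earlier method known to me is that of Macera and Sodin [14]. It is written for i.i.d. strip models and gives the sharp almost sure decay rate of the correlator. It has three stages:

1. Uniform large deviations and a Wegner-type estimate bound the Green's function at a fixed energy.
2. The resonant energies of a box form few intervals, so independent boxes are rarely resonant together.
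3. A resolvent expansion and a fractional-moment formula bound the correlator.

In width one these stages can be shortened, but they still rest on large deviations, Green's functions and resonant sets.

### What is new

The main novelty is a direct inequality, the Proposition in Section 3. It bounds $\mathbb E\,Q_I(p,q)^2$ by a negative moment of a transfer matrix **at one fixed energy, applied to one fixed vector**. Its proof is elementary and uses nothing from the theory of random matrix products. Exponential decay of this negative moment is a short, classical consequence of Furstenberg's theorem.

As a result, the proof needs no large deviation theorem, continuity of the Lyapunov exponent, Wegner estimate, Green's function, finite-volume operator or resonant set. Spectral localization is a corollary rather than a prerequisite. Section 4 also replaces the scattering and inverse spectral theory of [7] by the computation of one leading coefficient, which gives the bound $6m-4$. I make no claim about the optimal rate $\alpha$.

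Several ideas are borrowed. Combining bounded degree in the energy with independence of distant boxes is central to [13, 14] (see also [6]). Lemma 2 can be viewed as a smooth replacement for the interval argument of [14]. Lemma 1 is essentially the negative moment bound of [5]. The reduction to three polynomials in Section 4 follows [4]. Christoffel functions are a classical tool in the theory of orthogonal polynomials.

## 2. Preliminaries

Finiteness of $D$ is proved independently in Section 4. Given that, a compact subset of $\mathbb R\setminus D$ is covered by finitely many compact intervals disjoint from $D$. So in Sections 2 and 3 we assume that $I$ is such an interval.

Let $\Gamma\ge1$ bound $\|T_v(E)^{\pm1}\|$ for $|v|\le M$ and $E\in I$. A *solution at energy $E$* is any sequence $\psi$ with $H\psi=E\psi$ pointwise. For a solution, the vectors $\Psi(x)=(\psi(x),\psi(x-1))^{\mathsf T}$ satisfy $\Psi(x+1)=T_{V(x)}(E)\Psi(x)$.

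### Cutting between words

The measure (1) is invariant under moving the origin one site to the right. Indeed, this only replaces the term $F(\omega,1)$ by $F((\omega_{j+1})_j,1)$, which has the same integral.

Let $\mathcal C_j$ be the event that a word begins at site $j$. Then $\mathbb P(\mathcal C_j)=1/L$, and *given $\mathcal C_j$, the words on both sides of this cut are all independent with law $\nu$*. For $j=0$ this is read off from (1), and invariance gives it for every $j$. Among any $m$ consecutive events $\mathcal C_j$, at least one occurs.

Suppose $F\ge0$ depends only on $(V(x))_{x\le a}$, and $G\ge0$ depends only on $(V(x))_{x\ge a+m}$. Conditioning on $\mathcal C_j$ increases the expectation of a nonnegative variable by a factor of at most $L$. Hence
$$
\mathbb E[FG]\le\sum_{j=a+1}^{a+m}\frac1L\,\mathbb E[F\mid\mathcal C_j]\,\mathbb E[G\mid\mathcal C_j]\le m^2\,\mathbb EF\;\mathbb EG. \tag{2}
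$$

### The fixed-energy input

**Furstenberg's theorem** ([8, Theorems 8.5 and 8.6]; see also [2]). *Let $Y_1,Y_2,\dots$ be bounded i.i.d. matrices in $SL(2,\mathbb R)$. Suppose the closed group generated by the support of their law is noncompact and preserves no nonempty finite set of lines. Then there is $\gamma>0$ such that, for each $u\neq0$, almost surely $k^{-1}\log\|Y_k\cdots Y_1u\|\to\gamma$.*

For independent words $w_1,w_2,\dots$ with law $\nu$, put
$$
S_k^\pm(E)=T_{w_k}(E)^{\pm1}\cdots T_{w_1}(E)^{\pm1},\qquad
\varepsilon_k=\max_\pm\ \sup_{E\in I,\ u\in S^1}\mathbb E\Big[\big(1+\|S_k^\pm(E)u\|^2\big)^{-1/2}\Big],
$$
where $S^1$ is the unit circle in $\mathbb R^2$.

**Lemma 1.** *There are $C>0$ and $\rho\in(0,1)$ with $\varepsilon_k\le C\rho^k$ for all $k$.*

*Proof.* Fix a sign and omit it. Both signs give the same group $\mathcal G_E$. By Furstenberg's theorem and bounded convergence, the relatively open sets
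$$
\{(E,u):\mathbb E\log\|S_\ell(E)u\|>1\},\qquad \ell\ge1,
$$
cover $I\times S^1$. By compactness, those with $\ell\le K$ suffice, for some $K$.

Put $R=Km\log\Gamma$ and $s=1/(2R^2)$. Given $(E,u)$, choose $\ell\le K$ so that $X=\log\|S_\ell(E)u\|$ has mean greater than $1$. Since $|X|\le R$, we have $R>1$ and $|sX|\le1$. The inequality $e^{-t}\le1-t+t^2$ for $|t|\le1$ gives
$$
\mathbb E\|S_\ell(E)u\|^{-s}\le1-s+s^2R^2=1-s/2\le\rho^\ell,\qquad \rho:=(1-s/2)^{1/K}.
$$

Let $a_k=\sup_{E,u}\mathbb E\|S_k(E)u\|^{-s}$. Conditioning on the first $\ell$ words gives $a_k\le\max_{1\le\ell\le K}\rho^\ell a_{k-\ell}$ for $k\ge K$. By induction, $a_k\le C\rho^k$. Finally, $(1+t^2)^{-1/2}\le t^{-s}$ for $t>0$. ∎

### The product rule

The next lemma turns a bound at each fixed parameter into a bound for all parameters at once.

**Lemma 2.** *Let $f,g:[a,b]\to[0,1]$ be random $C^1$ functions, each of total variation at most $N$. Suppose that $\mathbb Ef(t)\le\varepsilon$ and $\mathbb Eg(t)\le\varepsilon$ for every $t$. Suppose also that $\mathbb E[FG]\le\kappa\,\mathbb EF\,\mathbb EG$ whenever $F\ge0$ is a function of $f$ and $G\ge0$ is a function of $g$. Then*
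$$
\mathbb E\max_{[a,b]}fg\le(1+2\kappa N)\,\varepsilon.
$$

*Proof.* We have
$$
\max fg\le f(a)+\int_a^b\big(|f'|\,g+f\,|g'|\big)\,dt.
$$
Taking expectations,
$$
\mathbb E\max fg\le\varepsilon+\kappa\varepsilon\,\mathbb E\int_a^b(|f'|+|g'|)\,dt\le(1+2\kappa N)\,\varepsilon.\qquad∎
$$

## 3. The main inequality

**Proposition.** *Let $|p-q|\ge6m$, $n=\lfloor|p-q|/3\rfloor$ and $k=\lfloor n/m\rfloor-1$. Then*
$$
\mathbb E\big[Q_I(p,q)^2\big]\le10m\,\Gamma^{2m}(2n+1)^2(1+12m^2n)\,\varepsilon_k .
$$

The decay asserted in the theorem follows at once from this, Lemma 1 and the Cauchy–Schwarz inequality. For $|p-q|<6m$ we use $Q_I\le1$.

*Proof.* Write $\|\psi\|_x^2=\sum_{|y-x|\le n}|\psi(y)|^2$, and define the Christoffel function
$$
\lambda_x(E)=\max\left\{\frac{\psi(x)^2}{\|\psi\|_x^2}:\ \psi\ne0\text{ a real solution at energy }E\right\}\in[0,1].
$$
It depends only on the values $V(y)$ with $|y-x|<n$. By separating real and imaginary parts, we see that every complex solution at a real energy $E$ satisfies
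$$
|\psi(x)|^2\le\lambda_x(E)\,\|\psi\|_x^2. \tag{3}
$$

**Step 1: a deterministic bound.** Fix the potential. By the spectral theorem there is a unitary $U:\ell^2(\mathbb Z)\to L^2(\Xi,\mu)$ that turns $H$ into multiplication by a real function $h$. Put $\psi_\xi(x)=(U\delta_x)(\xi)$.

Applying $U$ to the identity $H\delta_x=\delta_{x+1}+\delta_{x-1}+V(x)\delta_x$ shows that $\psi_\xi$ is a solution at energy $h(\xi)$ for almost every $\xi$. Since $U$ is unitary, $\int\|\psi_\xi\|_x^2\,d\mu=2n+1$. By (3) and Cauchy–Schwarz,
$$
\begin{aligned}
Q_I(p,q)&\le\int_{\{h\in I\}}|\psi_\xi(p)|\,|\psi_\xi(q)|\,d\mu\\
&\le\max_I\sqrt{\lambda_p\lambda_q}\int\|\psi_\xi\|_p\|\psi_\xi\|_q\,d\mu
\ \le\ (2n+1)\max_I\sqrt{\lambda_p\lambda_q}.
\end{aligned}\tag{4}
$$

**Step 2: the product rule in the energy.** Parametrize real solutions by $u=\Psi(x)\in\mathbb R^2$. For $|y-x|\le n$, the value $\psi(y)$ is linear in $u$, with coefficients that are polynomials in $E$ of degree at most $n$. Thus $\|\psi\|_x^2=\langle u,W(E)u\rangle$, where $W(E)\ge\mathrm{Id}$ is a symmetric $2\times2$ matrix whose entries have degree at most $2n$. Therefore
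$$
\lambda_x=\max_{u\ne0}\frac{u_1^2}{\langle u,Wu\rangle}=(W^{-1})_{11}=\frac{W_{22}}{\det W}.
$$
This rational function has no real poles, and the numerator of its derivative has degree less than $6n$. So $I$ splits into at most $6n$ intervals on which $\lambda_x$ is monotone. Since $0\le\lambda_x\le1$, its total variation is at most $6n$.

The windows around $p$ and $q$ are at distance at least $n\ge m$. By (2), Lemma 2 applies to $\lambda_p,\lambda_q$ with $\kappa=m^2$. Both functions have the same law as $\lambda_0$, so
$$
\mathbb E\max_I\lambda_p\lambda_q\le(1+12m^2n)\,\sup_{E\in I}\mathbb E\lambda_0(E). \tag{5}
$$

**Step 3: the product rule in the initial condition.** Fix $E\in I$ and $j\in\{1,\dots,m\}$, and condition on $\mathcal C_j$. Let $A$ be the matrix that carries $\Psi(j)$ across the next $k$ words to the right. Let $B$ carry $\Psi(j)$ across the preceding $k$ words to the left. Then $A$ and $B$ are independent, with the laws of $S_k^+(E)$ and $S_k^-(E)$. For $\theta\in[0,\pi]$, put $u_\theta=(\cos\theta,\sin\theta)^{\mathsf T}$ and
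$$
f(\theta)=(1+\|Au_\theta\|^2)^{-1/2},\qquad g(\theta)=(1+\|Bu_\theta\|^2)^{-1/2}.
$$

Every nonzero real solution can be scaled so that $\Psi(j)=u_\theta$ for some $\theta$. Then $|\psi(0)|\le\Gamma^m$. Because $(k+1)m\le n$, each of the vectors $u_\theta$, $Au_\theta$, $Bu_\theta$ consists of two consecutive values of $\psi$ in $[-n,n]$. Hence both $1+\|Au_\theta\|^2$ and $1+\|Bu_\theta\|^2$ are at most $2\|\psi\|_0^2$. This gives $\|\psi\|_0^{-2}\le2f(\theta)g(\theta)$, and so
$$
\lambda_0(E)\le2\Gamma^{2m}\max_{[0,\pi]}fg.
$$

The function $\|Au_\theta\|^2$ has the form $c_0+c_1\cos(2\theta-\theta_0)$. The total variation of $f$ is therefore $2(\max f-\min f)\le2$, and the same holds for $g$. Lemma 2, with $\kappa=1$, $N=2$ and $\varepsilon=\varepsilon_k$, gives $\mathbb E[\max fg\mid\mathcal C_j]\le5\varepsilon_k$. One of $\mathcal C_1,\dots,\mathcal C_m$ always occurs, so
$$
\mathbb E\lambda_0(E)\le10m\,\Gamma^{2m}\varepsilon_k. \tag{6}
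$$

Square (4), take expectations, and insert (5) and (6). ∎

## 4. The exceptional set

It remains to prove that $|D|\le6m-4$. Take $w,w'$ from (NC), and now write $A=T_w(E)$ and $B=T_{w'}(E)$. We claim that every $E\in D$ is a root of the polynomial
$$
\operatorname{tr}A\cdot\operatorname{tr}B\cdot\Delta,\qquad\text{where }\Delta=\operatorname{tr}\big((AB)^{-1}BA\big)-2. \tag{7}
$$
There are three cases.

- If $\mathcal G_E$ is compact, it is conjugate to a group of rotations. Then $AB=BA$, so $\Delta=0$.
- If $\mathcal G_E$ preserves a finite set of at least three lines, it is finite, because only $\pm\mathrm{Id}$ fix three lines. The first case then applies.
- Suppose $\mathcal G_E$ preserves a set of one or two lines. If $A$ and $B$ fix a common line, they are simultaneously triangular, and $\Delta=0$. Otherwise one of them exchanges two lines, and so has trace zero.

The two traces in (7) are monic polynomials of degree at most $m$. It suffices to show that $\Delta$ is a nonzero polynomial of degree at most $4m-4$.

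The sequences $ww'$ and $w'w$ are distinct, but have the same length and the same sum. So they differ in at least two places. Delete their longest common prefix and suffix. This leaves sequences $a=(a_1,\dots,a_r)$ and $b=(b_1,\dots,b_r)$ with $2\le r\le2m$, $a_1\ne b_1$ and $a_r\ne b_r$. The deleted letters cancel in the trace, so $\Delta+2=\operatorname{tr}(T_b^{-1}T_a)$. By cyclicity,
$$
\Delta+2=\operatorname{tr}\Big[X\,\big(T_{b_2}^{-1}\cdots T_{b_{r-1}}^{-1}\big)\,Y\,\big(T_{a_{r-1}}\cdots T_{a_2}\big)\Big],
$$
where
$$
X=T_{a_1}T_{b_1}^{-1}=\begin{pmatrix}1&b_1-a_1\\0&1\end{pmatrix},\qquad
Y=T_{b_r}^{-1}T_{a_r}=\begin{pmatrix}1&0\\a_r-b_r&1\end{pmatrix}.
$$
If $r=2$, the products in parentheses are empty and $\Delta=(b_1-a_1)(a_2-b_2)$. If $r>2$, their leading terms are $E^{r-2}\operatorname{diag}(0,1)$ and $E^{r-2}\operatorname{diag}(1,0)$ respectively. In both cases,
$$
\Delta=(b_1-a_1)(a_r-b_r)\,E^{2r-4}+\text{terms of lower degree}.
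$$
The leading coefficient is nonzero, and $2r-4\le4m-4$. This completes the proof of the theorem. ∎

## 5. Spectral localization

The other theorem of [15], first proved in [7], follows by a standard argument.

**Corollary.** *Almost surely, $H$ has pure point spectrum and all its eigenfunctions decay exponentially.*

*Proof.* Exhaust $\mathbb R\setminus D$ by countably many compact sets $I$. By the theorem, almost surely
$$
\sum_pe^{\alpha|p|/2}Q_I(p,q)<\infty
$$
for every $q$ and each of these sets, where $\alpha=\alpha(I)$.

The whole orbit $e^{-itH}P_I\delta_q$ is dominated coordinatewise by the $\ell^2$ sequence $Q_I(\cdot,q)$. By the RAGE theorem, a vector whose orbit has uniformly small $\ell^2$ tails lies in the pure point subspace. So the spectrum is pure point outside $D$, and the finite set $D$ carries no continuous measure.

Eigenvalues are simple, by constancy of the Wronskian. A normalized eigenfunction $\phi$ with eigenvalue $E\in I$ therefore satisfies
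$$
|\phi(p)\phi(q)|=|\langle\delta_p,P_{\{E\}}\delta_q\rangle|\le Q_I(p,q).
$$
Choosing $q$ with $\phi(q)\neq0$ gives exponential decay.

Finally, fix $E\in D$. The numbers $\mathbb E\langle\delta_x,P_{\{E\}}\delta_x\rangle$ do not depend on $x$ and sum to at most $1$, so they vanish. Thus almost surely no point of $D$ is an eigenvalue. ∎
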